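\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}

\title{Multicanonical Sampling without Supercritical Slowing Down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multicanonical weights flatten the energy histogram of a first-order
transition, but barriers in the size and shape of droplets survive.
Simulations indicate that the cost still grows exponentially with the
lattice size $L$. We prove that this growth can be avoided for the $2d$
$q$-state Potts model, for every $q\ge5$. In time polynomial in $L$, a
randomized algorithm computes the density of states throughout the
coexistence region to any fixed inverse-polynomial relative accuracy,
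and it generates independent multicanonical configurations. We also
prove that single-spin updates cannot do this, whatever the weights:
along a sequence of lattice sizes they need at least $\exp(c\sqrt L)$
steps per passage between the phases. The degree of our polynomial is
large, and no practical speed-up is claimed.
\end{abstract}

\section{Introduction}\label{sec_intro}

At a first-order phase transition the interface tension is encoded in
mixed-phase configurations, which a canonical Monte Carlo simulation
meets with exponentially small probability. Multicanonical (MUCA)
weights~\cite{BeNe92}, usually found by a recursion such as that of
Ref.~\cite{WaLa01}, give all energies the same probability. Berg's
review~\cite{Be02} concludes that broad energy distributions overcome
this supercritical slowing down. Its benchmark is the $2d$ ten-state
Potts model, and its ideal is a random walk in the energy, with a cost
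quadratic in the volume.

Later work showed that the cure is incomplete. At fixed energy, droplets
condense~\cite{BiCh02} and turn into strips discontinuously. Neuhaus and
Hager~\cite{NeHa03} traced a residual exponential slowing down to these
transitions, which also limit microcanonical annealing~\cite{RoMa19}.
Bauer et al.~\cite{BaGu10} found that optimized weights do not remove it
for the Potts model, and they left open whether some other scheme can.

Rigorous results exist for related tasks. Suitable tempering schemes are
polynomial for the mean-field Potts model~\cite{BhRa16,Ru26}, and there
are fast samplers at coexistence on random regular graphs~\cite{GaSt26}.
Closest to the present work, the \emph{canonical} ensemble at the
transition on a lattice torus can be sampled in polynomial time when $q$
is sufficiently large~\cite{BoCh23,GhSi24}. Those algorithms neglect the
mixed-phase configurations, so they give no relative accuracy between
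the peaks of the histogram. On general graphs of bounded degree, the
analogous counting problem for the Ising model with magnetization fixed
inside the coexistence interval is intractable unless
$\mathrm{NP}=\mathrm{RP}$~\cite{CaDa22}.

Here we give a polynomial algorithm for the whole double-peaked
histogram of the $2d$ Potts model, for every $q$ with a first-order
transition. To our knowledge none was known for any such $q$. Several
ideas are borrowed. Separating long from short contours at a logarithmic
scale, with a local limit estimate for the short ones, comes from the
theory of the Wulff construction~\cite{DoKo92,IoSc98}. Computing
partition functions from local marginals is the correlation decay
method~\cite{We06}, and local limit theorems are used for constrained
sampling in Ref.~\cite{JaPe22}. Our recursion over rectangles with few
boundary crossings is modelled on Arora's work on the travelling
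salesman problem~\cite{Ar98}, and it is evaluated with a counting theorem
of Meel and de Colnet~\cite{MeCo26}. The main new step is a proof that,
\emph{at fixed energy}, the phase boundaries are sparse enough on all
scales for such a recursion to have polynomial size.

Section~\ref{sec_muca} states the results. Section~\ref{sec_phases}
splits a configuration into walls and pure phases, and
section~\ref{sec_walls} bounds the length of the walls. The algorithm is
given in section~\ref{sec_alg}, and the lower bound for single-spin
updates in section~\ref{sec_local}. Section~\ref{sec_out} discusses what
remains open.

\section{Multicanonical Sampling at Coexistence}\label{sec_muca}

Let $q\ge5$ be an integer and let $\TT$ be the $L\times L$ torus, with
$V=L^2$ sites. Each site has a colour $\sigma_x\in\mathbb Z_q$. An edge
is \emph{satisfied} if its ends have equal colours. We write $S$ for the
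number of satisfied edges, $E=-S$ for the energy and $n(E)$ for the
density of states. At the transition point $\beta_c=\ln(1+\sqrt q)$ the
energy distribution is $P(E)=n(E)e^{-\beta_cE}/Z$. For $A>0$ define the
window
\begin{equation}
\mathcal E_A=\{E:\ P(E)\ge e^{-AL}\}.
\end{equation}
For large $A$ it contains both peaks and every integer between them
(Lemma~\ref{lem_valley}).

\begin{theorem}\label{thm_alg}
Fix $q\ge5$, $A>0$ and $k\ge1$. There is a randomized algorithm which,
given $L$ and $E$, runs in time polynomial in $L$ and returns a number
$\hat n(E)$ and a spin configuration. If $E\in\mathcal E_A$, then
\begin{equation}
|\hat n(E)/n(E)-1|\le L^{-k}
\end{equation}
with probability at least $1-L^{-k}$, and the law of the configuration
is within total variation distance $L^{-k}$ of the uniform law on the
configurations of energy $E$. For every other $E$ one has
$\hat n(E)\le(1+L^{-k})\,n(E)$ with probability at least $1-L^{-k}$.
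\end{theorem}

Running the algorithm for all $E$ thus yields the histogram, with no
prior knowledge of the peaks. The weights $1/\hat n(E)$ are flat to
relative accuracy $O(L^{-k})$ on the window. Choosing $E$ uniformly
between the peaks gives independent MUCA configurations. Re-weighting to
any $\beta$ with $|\beta-\beta_c|=O(1/L)$ only changes $A$. At such a
$\beta$, Binder's estimator~\cite{Bi82} of the interface tension,
\begin{equation}
f^s(L)=-\frac1{2L}\ln\frac{P_{\min}}{P_{\max}},
\end{equation}
is therefore obtained with error $O(L^{-k-1})$ in polynomial time.

The second result shows that better weights alone cannot achieve this.

\begin{theorem}\label{thm_slow}
Fix $q\ge5$ and $A>0$. There are $c>0$ and an integer $L_0$ such that
the following holds for all large multiples $L$ of $L_0$. Let $E^1,E^2$
satisfy $P(E^i)\ge L^{-A}$ and $E^2-E^1\ge V/A$, as the two peaks do for
large $A$. Take any weights $w(E)$ and any Markov chain that is in
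equilibrium for them and changes at most one spin per step. Then the
expected number of passages from $E\le E^1$ to $E\ge E^2$ in $t$ steps
is at most $t\,e^{-c\sqrt L}$.
\end{theorem}

The algorithm of Theorem~\ref{thm_alg} has three steps.
\begin{enumerate}
\item Draw the long phase boundaries together with a small shift of the
temperature. Admit only combinations for which the conditional mean
energy is within about $L$ of $E$.
\item Fill in the pure phases between the boundaries.
\item Reject unless the energy is exactly $E$. The acceptance rate gives
$n(E)$.
\end{enumerate}

\subsection{Conventions and Tools}\label{sec_tools}

Distances refer to the maximum norm, and $\Lambda_d(x)$ is the box of
radius $d$ about $x$. The positive constants $c,C$ do not depend on $L$
and may change from line to line. We assume that $L$ is large, since
small lattices can be enumerated. Real numbers are computed to
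polynomially many digits.

We use the Edwards--Sokal representation~\cite{EdSo88,Gr06}. A
configuration $X=(\sigma,\omega)$ consists of the colours and a set
$\omega$ of satisfied edges, called \emph{open}. Its probability is
$\PP(X)=\nu(X)/Z$ with $\nu(X)=q^{|\omega|/2}$, and summing over
$\omega$ returns the Potts model at $\beta_c$. We also need the tilted
laws $\PP_\theta(X)\propto\nu(X)e^{\theta S(X)}$. Clusters are sets of
sites connected by open edges. Dual clusters are sets of plaquettes
connected across closed edges.

For finite $U\subset\mathbb Z^2$, let $\phi_U$ be the free random-cluster
measure. It gives a set $\alpha$ of edges within $U$ the weight
$q^{|\alpha|/2+\mathrm{cl}(\alpha)}$, where $\mathrm{cl}$ counts
clusters. We rely on four published results.

\begin{description}
\item[(T1)] \emph{Random-cluster facts}~\cite{Gr06}. Given all other
edges, each edge is open, and is closed, with probability at least $c$
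(finite energy). Given some clusters, the rest has law $\phi$ on the
remaining sites. For $U'\subset U$, one can couple $\phi_U$ and
$\phi_{U'}$ so that every $\phi_U$-cluster avoiding $U\setminus U'$ is
also a cluster of the second configuration. Inside a rectangle with open
perimeter, the dual configuration has law $\phi$.

\item[(T2)] \emph{Exponential decay}~\cite[Theorem 1.2]{DuGa21}. For
$q>4$, the $\phi_U$-probability that the cluster of a site reaches
distance $d$ is at most $Ce^{-c_0d}$, with $c_0>0$. By monotonicity this
is uniform in $U$.

\item[(T3)] \emph{Chessboard estimate}~\cite{FrIs78}. Tile a torus by $J$
congruent closed rectangles, an even number in each direction. Let the
measure be reflection positive in their boundary lines. For an event in
one rectangle, let $z$ be the $J$-th root of the probability that its
mirror images occur in all rectangles. Then the joint probability of
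events in distinct rectangles is at most the product of their values of
$z$.

\item[(T4)] \emph{Counting for decomposable circuits}~\cite[Theorem 2 and
Corollary 2]{MeCo26}. Consider a circuit of AND and OR gates over Boolean
variables and their negations. Suppose the inputs of each AND gate
involve disjoint sets of variables. Then its satisfying assignments can
be counted to relative error $\epsilon$, and sampled uniformly up to
total variation $\epsilon$, with failure probability $\delta$. The time
is polynomial in the circuit size, $1/\epsilon$ and $\ln(1/\delta)$.
\end{description}

The measure $\PP$ is reflection positive in lattice lines. Indeed, given
the colours and edges on the two lines fixed by a reflection, the halves
are independent and have mirror-image laws.

For a square $Q$ of side $\ell\le L$, let $Y$ denote the colours outside
$Q$ and the edges with no end in $Q$. Summing over an edge that leaves
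$Q$ gives a factor $1$ or $1+\sqrt q$. Hence, for events concerning the
edges within $Q$,
\begin{equation}\label{eq_cut}
e^{-C\ell}\phi_Q\le\PP(\,\cdot\,|Y)\le e^{C\ell}\phi_Q .
\end{equation}
For $\ell=L$ the wrap-around edges count as leaving $Q$.

Finally we fix the scales
\begin{equation}
b=k+6,\qquad r=\lceil a\ln L\rceil,\qquad \theta_0=B/\sqrt L .
\end{equation}
Here $a\ge\max(s,(b+2)/c_0)$, where $s=s(q)$ is chosen in
Lemma~\ref{lem_peierls}. The constant $B$ is chosen after
Lemma~\ref{lem_llt}. We always take $|\theta|\le\theta_0$, and we write
$S_0=-E$ for the target value of $S$.

\section{Walls and Pure Phases}\label{sec_phases}

\subsection{Skeletons}

A \emph{corner} is a site together with an adjacent plaquette. We draw it
half-way between the site and the centre of the plaquette. The corners
form a square lattice of spacing $1/2$, and four of them form a square
around the midpoint of each edge. Draw the two sides of this square
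parallel to the edge if the edge is open, and the other two if it is
closed. The segments form disjoint loops, each running between a cluster
and a dual cluster.

A loop is \emph{small} if its diameter is at most $r$. Otherwise it is a
\emph{wall}. A cluster or dual cluster is small if its diameter is less
than $r$, or equivalently if a small loop surrounds it. We write $N_Q$
for the number of wall corners at the sites of $Q$.

The \emph{skeleton} $\xi(X)$ is obtained by erasing the interior of each
outermost small loop $\gamma$, as follows. If the cluster just inside
$\gamma$ is primal, close all edges with midpoint inside $\gamma$ and
give the sites inside the colour $1$. If it is dual, open these edges and
give the sites inside the colour of the cluster just outside. The walls
are unchanged, and $\xi(X)$ at a point depends only on $X$ within
distance $r+2$. Every skeleton obeys three local rules:
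\begin{itemize}
\item open edges join equal colours;
\item a small loop encloses just one isolated site or one isolated
plaquette;
\item isolated sites have colour $1$.
\end{itemize}
Conversely, a configuration obeying these rules is its own skeleton. Let
$D$ and $D^*$ be the sets of isolated sites and isolated plaquettes of
$\xi$.

The erased information is described by two \emph{gases}. A state of a gas
on $U$ is a set $\alpha$ of edges within $U$ whose clusters are all
small, together with a decoration.
\begin{itemize}
\item In the \emph{disordered} gas, $U$ is a set of sites, and the other
sites have prescribed colours. The decoration colours each cluster. The
weight is $q^{|\alpha|/2}$, times $e^{\theta}$ for each satisfied edge
touching $U$.
\item In the \emph{ordered} gas, $U$ is a set of plaquettes and $\alpha$
consists of dual edges. The decoration is a divergence-free
$\mathbb Z_q$-valued flow on $\alpha$. The weight is $q^{-|\alpha|/2}$,
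times $e^{-\theta}$ for each edge with nonzero flow.
\end{itemize}
We call $U$ and the prescribed colours the \emph{data} of the gas. Given
some decorated clusters, the remainder is again a gas. There are
$q^{|\alpha|-|U|+\mathrm{cl}(\alpha)}$ flows on $\alpha$. So if we set
$\theta=0$ and drop the smallness condition, both gases become $\phi_U$
with independent uniform decorations of the clusters.

\begin{lemma}\label{lem_split}
The configurations with skeleton $\xi$ correspond one-to-one to pairs of
states of the disordered gas on $D$, with outside colours from $\xi$, and
of the ordered gas on $D^*$. Under $\PP_\theta(\,\cdot\,|\xi)$ the two
states are independent and have the gas laws.
\end{lemma}

\begin{proof}
In $\xi$ each corner has exactly one of three types: its site is in $D$,
its plaquette is in $D^*$, or it lies on a wall. Neighbouring corners
share their site or their plaquette, so the first two types are never
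neighbours.

If $\xi(X)=\xi$, the erasure has only closed edges within $D$ and opened
edges between plaquettes of $D^*$. These edges formed small clusters and
small dual clusters, respectively.

Conversely, insert such small clusters into $D$ and $D^*$. The walls
survive, and every other loop bounds a small cluster and is small. The
corners on or inside an outermost small loop $\gamma$ are connected and
include no wall corner, so they have a single type. If this is the first
type, then $\gamma$ bounds a cluster in $D$. That cluster lies inside
$\gamma$, since otherwise its outer loop would be a small loop around
$\gamma$. The erasure therefore closes the edges inside $\gamma$, as in
$\xi$. The second type is dual.

Sites outside all small loops carry the colours of $\xi$, and clusters
inside may be coloured freely. The interior of a loop of the second type
is simply connected. Taking colour differences across edges is therefore
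a bijection from its colourings to the flows. A site with a wall corner
lies outside all small loops. Hence an edge touching $D$ has its other
end in $D$ or at a site of fixed colour. An edge between two plaquettes
of $D^*$ is satisfied exactly when it carries no flow. Every other edge
has wall corners, and thus fixed colours, at both ends. So the weight
factorizes as claimed.
\end{proof}

The \emph{label} of a site consists of its colour and the states of its
right and upper edges. The first paragraph of the proof shows that, in a
skeleton,
\begin{equation}\label{eq_label}
\text{neighbouring sites have equal labels unless a wall passes within
distance $2$.}
\end{equation}

\subsection{Locality}

The tilt may favour the other phase, which makes a gas metastable. The
smallness condition nevertheless keeps its correlations short. Let
$\eta(d)$ be the largest total variation distance between the laws of the
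decorated cluster of a point $x$ in two gases of the same kind and the
same $\theta$, whose data agree on $\Lambda_d(x)$.

\begin{lemma}\label{lem_local}
For $d\le(\ln L)^2$, the joint law of the decorated clusters meeting
$\Lambda_1(x)$ in any gas is within total variation distance
\begin{equation}\label{eq_eps}
\varepsilon(d)=C\,(e^{-c_0d}+L^{-1/3})
\end{equation}
of their law under the decorated measure $\phi_{U\cap\Lambda_d(x)}$. In
particular $\eta(d)\le2\varepsilon(d)$. Moreover $\eta(R/2)\le L^{-b}$
for $R=C_1r$, where $C_1\ge10$ depends only on $b$.
\end{lemma}

\begin{proof}
Condition on the decorated clusters of all points outside
$\Lambda_{d+r}(x)$. They are small, so what remains is a gas on a set
$U'$ with $U\cap\Lambda_d(x)\subset U'\subset\Lambda_{d+r}(x)$. By (T2),
dropping the tilt and the smallness condition changes its law by at most
$C(d+r)^2(\theta_0+e^{-c_0r})\le L^{-1/3}$. The coupling in (T1) and
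another use of (T2) now give the first claim.

The second claim is a finite-size bootstrap in the spirit of
Ref.~\cite{MaOl94}. Let $d\ge r$ and let the data of two gases agree on
$\Lambda_{4d}(x)$. Couple, one after another, the decorated clusters of
the points at distance exactly $d+r+1$ from $x$. Until the first
disagreement, the data agree within distance $d$ of the next point. So a
disagreement has probability at most $24d\,\eta(d)$. If there is none,
the gases inside this ring are identical and independent of the outside.
If there is one, the data left after revealing the whole ring still agree
on $\Lambda_d(x)$. Therefore
\[
\eta(4d)\le24d\,\eta(d)^2 .
\]
Thus $\psi(d)=96d\,\eta(d)$ satisfies $\psi(4d)\le\psi(d)^2$. Since
$\psi(r)\le L^{-1/4}$, a bounded number of iterations gives the claim.
\end{proof}

To compute near $x$, truncate the gas to $\Lambda_{3R/4}(x)$, use colour
$1$ outside this box, and drop the smallness condition. By
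Lemma~\ref{lem_local} and (T2), this changes the law of the decorated
clusters meeting $\Lambda_1(x)$ by $O(L^{-b})$. The truncated model has
local weights and local constraints on a box of side $O(\ln L)$. A
transfer matrix therefore sums and samples it in polynomial time. This
has three consequences.

\emph{Filling.} Drawing one decorated cluster at a time samples
$\PP_\theta(\,\cdot\,|\xi)$ in polynomial time, with error $O(VL^{-b})$.

\emph{Weights.} Fix an order of the sites and of the plaquettes. For
$x\in D\cup D^*$, let $\rho_x$ be the probability that $x$ is isolated
in its gas (with colour $1$ if $x\in D$), given that the same holds for
its predecessors. Then $\prod_x\rho_x=\PP_\theta(X=\xi\,|\,\xi)$, so that
\begin{equation}\label{eq_W}
W_\theta(\xi):=\sum_{X:\,\xi(X)=\xi}\nu(X)e^{\theta S(X)}
=\nu(\xi)\,e^{\theta S(\xi)}\prod_{x\in D\cup D^*}\rho_x^{-1}.
\end{equation}
Lemma~\ref{lem_local} and finite energy give $\rho_x\ge c$. Replacing
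each $\rho_x$ by its truncated value $\hat\rho_x$ therefore changes
$W_\theta$ by a factor $1+O(VL^{-b})$.

\emph{Mean energy.} Let $h_x\in[0,2]$ be the truncated expectation of the
number of satisfied edges to the right of and above $x$. Then
\begin{equation}\label{eq_m}
m_\xi(\theta):=\EE_\theta[S\,|\,\xi]=\sum_xh_x(\xi,\theta)+O(VL^{-b}).
\end{equation}
Both $\hat\rho_x$ and $h_x$ depend on $\xi$ only through the labels in
$\Lambda_R(x)$. If no wall is within distance $2R$ of $x$, then $h_x$
takes one of two values: $h_{\rm dis}(\theta)$ if $x\in D$, and
$h_{\rm ord}(\theta)$ otherwise.

\subsection{Energy Fluctuations}

Call $\xi$ \emph{thin} if $N_\TT\le L^{3/2}$.

\begin{lemma}\label{lem_llt}
For thin $\xi$ one has $cV\le m_\xi'(\theta)\le CV$. Also
$\PP_\theta(S=S_0\,|\,\xi)\ge c/L$ for every integer $S_0$ with
$|S_0-m_\xi(\theta)|\le2L$. The constants do not depend on $B$.
\end{lemma}

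\begin{proof}
All probabilities refer to $\PP_\theta(\,\cdot\,|\xi)$, and $m'_\xi$ is
the variance of $S$. Whether an edge is satisfied is decided by at most
two decorated clusters. Take two edges at distance $d$ and reveal the
clusters of the first. If these stay within distance $d/2$ of it, the
probability that the second edge is satisfied changes by at most
$2\eta(d/3)$. By Lemma~\ref{lem_local} and (T2), the covariance is thus
$O(e^{-cd}+L^{-1/3})$ for $d\le2R$, and $O(L^{-b})$ for $d>2R$. Summation
gives the upper bound.

Consider the sites whose coordinates are multiples of $3$ in $[0,L-3]$.
Let $F$ consist of those which are isolated in $\omega$ and whose four
neighbours have four different colours. Far from the walls, such a site
belongs to $F$ with probability at least $c$. Indeed, under the decorated
measure $\phi$ of either gas, finite energy isolates the site and its
four neighbours, and their colours are then independent and uniform.
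Lemma~\ref{lem_local} transfers this bound to the gas. Since $\xi$ is
thin, $\EE|F|\ge c_1V$ for some $c_1>0$.

Recolouring the sites of $F$ changes neither $F$ nor $\xi$. Let
$\mathcal G$ record $\omega$, $F$ and the colours off $F$. Given
$\mathcal G$, the variable $S$ is a constant plus a binomial variable
with $|F|$ trials and success probability $4e^\theta/(4e^\theta+q-4)$.
For $q\ge5$ this is bounded away from $0$ and $1$, which gives the lower
bound on the variance.

The event $|F|\ge c_1V/2$ has probability at least $c_1/2$, and
$\EE[S|\mathcal G]$ has variance at most $CV$. By Chebyshev's inequality,
with probability at least $c_1/4$ we have both $|F|\ge c_1V/2$ and
$|\EE[S|\mathcal G]-S_0|\le CL$. On this event the de Moivre--Laplace
theorem gives $S=S_0$ with probability at least $c/L$.
\end{proof}

Re-weighting gives the identity
\begin{equation}\label{eq_rew}
\PP(S=S_0|\xi)=\PP_\theta(S=S_0|\xi)\,
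\exp\int_0^\theta\big(m_\xi(t)-S_0\big)\,dt .
\end{equation}
Let $\Phi(\xi)$ be the minimum of the integral over
$|\theta|\le\theta_0$. Then
\begin{equation}\label{eq_Phi}
(c/L)\,e^{\Phi(\xi)}\le\PP(S=S_0|\xi)\le e^{\Phi(\xi)} .
\end{equation}
The upper bound always holds. The lower bound holds if $\xi$ is thin and
$m_\xi(\theta)=S_0$ has a solution with $|\theta|\le\theta_0$.

Call $\xi$ \emph{matched} if there is a solution with
$|\theta|\le\theta_0/2$. If a thin $\xi$ is not matched, then
$m'_\xi\ge cV$ gives $\Phi(\xi)\le-cV\theta_0^2/8=-cB^2L/8$. We choose
$B$ so large that
\begin{equation}\label{eq_unm}
\PP(S=S_0|\xi)\le e^{-(A+1)L}\qquad\text{for thin, unmatched }\xi .
\end{equation}

\section{Wall Lengths}\label{sec_walls}

\subsection{Canonical Ensemble}

We need a Peierls bound that holds down to $q=5$. Chessboard estimates
were applied to the large-$q$ model in Ref.~\cite{KoSh82}. Here the small
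parameter comes from (T2) instead.

\begin{lemma}\label{lem_peierls}
For every square $Q$ of side $\ell\in[r,L]$ and every $Y$,
\begin{equation}\label{eq_peierls}
\PP(N_Q\ge N\,|\,Y)\le e^{C\ell-c_2N},
\end{equation}
with $c_2>0$. If $6s$ divides $L$, then also
$\PP(N_\TT\ge N)\le2e^{-c_2N}$.
\end{lemma}

\begin{proof}
First work on a torus whose side $M$ is a large multiple of $6s$. Divide
it into $s\times s$ blocks. A block is \emph{bad} if a loop runs from it
to the boundary of the concentric $3s\times3s$ square. Such a loop
crosses, in the short direction, one of the four $s\times3s$ rectangles
that flank the block. An open path and a dual path run along its two
sides, so both cross this rectangle. The open path ends at sites of the
long sides, and the dual path ends at closed edges of the long sides.
There are at most $(3s+1)^4$ choices of these ends.

Fix the ends, say for a horizontal crossing, and reflect the event into
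all $M^2/3s^2$ rectangles of a tiling. The reflected paths join up. Each
horizontal band of height $3s$ then contains an open circuit and a dual
circuit around the torus. The open circuits of every second band lie in
distinct clusters, because dual circuits separate them.

Cut the torus open by~\eqref{eq_cut}. We obtain $M/6s$ distinct clusters
joining the first column to the last. Choose their starting points and
reveal them one after another. By (T1) and (T2), the reflected event has
probability at most $e^{CM}(CMe^{-c_0M})^{M/6s}$. So the quantity $z$ of
(T3) is at most $e^{-c_0s/3}$ for large $M$.

Each rectangle flanks two blocks, and the rectangles fall into six
tilings. Thus $j$ bad blocks give at least $j/12$ crossed rectangles in
one tiling. By (T3), $j$ specified blocks are all bad with probability at
most
\[
4^j\big[(3s+1)^4e^{-c_0s/3}\big]^{j/12}\le(16e^4)^{-j},
\]
where the inequality fixes our choice of $s$.

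Now place $Q$ in such a torus, with $\ell<M\le\ell+6s$.
By~\eqref{eq_cut}, this changes probabilities of events in $Q$ by at most
a factor $e^{C\ell}$. Call a block \emph{inner} if its $3s$-square lies
in $Q$. If $N_Q\ge N$, the walls visit $j\ge(N-C\ell)/4s^2$ inner blocks,
and all of these are bad. Each connected component of the visited inner
blocks either borders the non-inner region, or contains a whole wall and
hence at least $r/s$ blocks.

We count the sets of $j$ blocks with this property. Roots for the
bordering components can be chosen in $2^{C\ell}$ ways. Roots for the
others can be chosen in at most $(V+1)^{js/r}\le e^{3j}$ ways, because
$a\ge s$. Given the roots, the set is determined by recording for each of
its blocks which of the four neighbours belong to it. This gives at most
$16^j$ choices. Summing $e^{C\ell-j}$ over $j$
proves~\eqref{eq_peierls} with $c_2=1/4s^2$.

If $6s$ divides $L$, we can work on $\TT$ itself. All blocks are then
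inner, and the terms $C\ell$ are absent.
\end{proof}

\subsection{Fixed Energy}

Conditioning on the energy may cost a factor $e^{AL}$, so
\eqref{eq_peierls} alone says nothing about small squares. The remedy is
to replace the walls in a square by a rectangular droplet of the same
area.

\begin{lemma}\label{lem_sparse}
There is a constant $K$ with the following property. Call $\xi$
\emph{sparse} if $N_Q\le K\ell$ for all squares $Q$ of side
$\ell\in[r,L]$. Then for every $E\in\mathcal E_A$,
\[
\PP(\xi\text{ is sparse and matched}\,|\,S=S_0)\ge1-L^{-b}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq_peierls}, choose $K_0$ with
$\PP(N_\TT>K_0L)\le e^{-(A+1)L}$. Call $\xi$ \emph{regular} if it is
matched and $N_\TT\le K_0L$. By~\eqref{eq_unm}, irregular skeletons have
conditional probability at most $2e^{-L}$. Taking $K\ge2K_0$ settles all
squares with $\ell>L/2$.

Fix $Q$ with $\ell\le L/2$, the outside data $Y$, and integers
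$N\le K_0L$ and $u\le\ell^2$. Let $H$ be the event that $\xi$ is regular,
$N_Q=N$ and $|D\cap Q|=u$. Let $Q_1$ consist of the lowest
$\lfloor u/\ell\rfloor$ rows of $Q$, and let $Q_2$ be the rest. Let $G$
be the event that
\begin{itemize}
\item all edges leaving $Q_1$ or $Q_2$ are closed, and the perimeter of
$Q_2$ is open;
\item all clusters in $Q_1$ and all dual clusters inside $Q_2$ are small.
\end{itemize}
The first condition prescribes $O(\ell)$ edges. Given it, the second has
probability at least $1/2$ by (T1) and (T2). Hence
$\PP(G|Y)\ge e^{-C\ell}$.

Take $X\in H$ and $X'\in G$ with the same $Y$, and let $\xi,\xi'$ be
their skeletons. A site of $Q_1$ farther than $r+1$ from the boundary of
$Q_1$ is isolated in $\xi'$. Indeed, its cluster is small, so it lies in
an outermost small loop. If a primal cluster lay just outside that loop,
this cluster would be small too, and the loop would not be outermost.
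Dually, the plaquettes of $Q_2$ farther than $r+1$ from its boundary are
isolated in $\xi'$.

Sites farther than $2R$ from $Q$ have the same $h_x$ in both skeletons.
Of the other sites, only $O(R^2(N+\ell))$ are within $2R$ of a wall of
$\xi$ in $Q$, or of the boundaries of $Q_1$ and $Q_2$. So for both
skeletons the sites within $2R$ of $Q$ contribute
$u\,h_{\rm dis}+(\ell^2-u)\,h_{\rm ord}+O(R^2(N+\ell))$ to~\eqref{eq_m}.
Therefore, for all $|\theta|\le\theta_0$,
\begin{equation}\label{eq_area}
|m_\xi(\theta)-m_{\xi'}(\theta)|\le CR^2(N+\ell).
\end{equation}

The skeleton $\xi'$ has $O(RL)$ wall corners, so it is thin. The right
side of~\eqref{eq_area} is $O(R^2L)=o(V\theta_0)$. Since $\xi$ is matched
and $m'_{\xi'}\ge cV$, the equation $m_{\xi'}(\theta)=S_0$ has a solution
with $|\theta|\le\theta_0$. Since $\theta_0R^2\to0$, we also have
$|\Phi(\xi)-\Phi(\xi')|\le c_2(N+\ell)/2$. By~\eqref{eq_Phi},
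\[
\PP(S=S_0|\xi)\le CL\,e^{c_2(N+\ell)/2}\,\PP(S=S_0|\xi').
\]
This holds for all such $X$ and $X'$. Using~\eqref{eq_peierls} and
$\ell\ge\ln L$, we obtain
\begin{align*}
\EE\big[1_H\,\PP(S=S_0|\xi)\,\big|\,Y\big]
&\le CL\,e^{c_2(N+\ell)/2}\,\frac{\PP(H|Y)}{\PP(G|Y)}\,
\EE\big[\PP(S=S_0|\xi)\,\big|\,Y\big]\\
&\le e^{C\ell-c_2N/2}\,\EE\big[\PP(S=S_0|\xi)\,\big|\,Y\big].
\end{align*}
The event $H$ depends only on $\xi$. Averaging over $Y$ therefore gives
$\PP(H\,|\,S=S_0)\le e^{C\ell-c_2N/2}$. Sum this over $u$, over $N>K\ell$
and over the at most $L^3$ squares. For large $K$ the sum is at most
$L^{-b}/2$.
\end{proof}

We can now show that the window contains the valley of the histogram.

\begin{lemma}\label{lem_valley}
\emph{(a)} If $E'\in\mathcal E_A$ and $E$ is an integer with
$|E-E'|\le4$, then $P(E)\ge cP(E')/L$.
\emph{(b)} If $E^1,E^2\in\mathcal E_A$, then every integer between them
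lies in $\mathcal E_{2A+C}$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem_sparse}, at least half of $P(E')$ comes from thin
skeletons matched to $S'=-E'$. For each of these, use~\eqref{eq_rew} and
Lemma~\ref{lem_llt} at the matching $\theta$. This gives
$\PP(S=-E|\xi)\ge(c/L)\,\PP(S=S'|\xi)$.

(b) Take spin configurations of energies $E^1$ and $E^2$, and exchange
their first $j$ spins in row-by-row order. As $j$ runs from $0$ to $V$,
the first energy moves from $E^1$ to $E^2$ in steps of at most $4$. So
for some $j$ it is within $2$ of a given intermediate $E$. The exchange
alters the sum of the two energies by $O(L)$, and it can be undone if $j$
is known. Hence
\[
P(E^1)P(E^2)\le(V+1)\,e^{CL}\sum_{|E'-E|\le2}P(E').
\]
Now apply (a), with $2A+C$ in place of $A$.
\end{proof}

{\it Remark:} Take the event $G$ above with $Q=\TT$ and $u=V$ or $u=0$.
With Lemma~\ref{lem_llt} it shows that, for large $A$, the window
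contains energies within $O(RL)$ of $-Vh_{\rm dis}(0)$ and of
$-Vh_{\rm ord}(0)$. By Lemma~\ref{lem_local}, $-h_{\rm dis}(0)$ and
$-h_{\rm ord}(0)$ converge to the energy densities of the two phases,
which differ~\cite{DuGa21}. So the window covers the whole latent heat
interval, up to $o(V)$ at its ends.

\section{The Algorithm}\label{sec_alg}

\subsection{Recursion over Rectangles}

Let $\hat m_\xi(\theta)$ be the sum of the $h_x$, each rounded to a
multiple of $1/V$. It differs from $m_\xi(\theta)$ by at most $2$.

\begin{lemma}\label{lem_rec}
There is a family $\mathcal K$ of thin skeletons, containing all sparse
ones, with the following property. Put
\[
\mathcal K_\theta=\{\xi\in\mathcal K:\ |\hat m_\xi(\theta)-S_0|\le L\},
\qquad Z_\theta=\sum_{\xi\in\mathcal K_\theta}W_\theta(\xi).
\]
In polynomial time, with failure probability $e^{-L}$, one can estimate
$Z_\theta$ to relative error $O(VL^{-b})$. One can also sample
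$W_\theta/Z_\theta$ on $\mathcal K_\theta$ to total variation
$O(VL^{-b})$.
\end{lemma}

\begin{proof}
\emph{Cells.} Cut the torus into an $L'\times L'$ array of rectangular
cells with sides between $R$ and $2R$. The \emph{pattern} of a cell
consists of the labels on it and on a margin of width one. A pattern is
\emph{flat} if its labels are all equal.

Let $\xi$ be sparse. Cut its walls into disjoint arcs of between $r$ and
$2r$ corners. Each arc has diameter at most $r$. So at most
$K(\ell+4r)/r$ arcs come within distance $4$ of a square of side $\ell$.
Since $R/r$ is a constant, this has two consequences.

First, at most a constant number $K_1$ of arcs come that close to a cell.
By~\eqref{eq_label}, its pattern is determined by these arcs, the labels
within distance $3$ of them, and one further label. The pattern therefore
belongs to a list of at most $4q\,(4VC^r)^{K_1}=L^{O(1)}$ entries. We
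generate this list for each cell and remove repetitions.

Second, every non-flat cell has an arc within distance $4$, and each arc
is that close to at most four cells. So there is a constant $K_2$ such
that
\begin{equation}\label{eq_cells}
\text{every $j\times j$ array of cells contains at most $K_2\,j$ non-flat
cells.}
\end{equation}
Here we continue the torus periodically and allow $j\le L'+2$.

\emph{Local weights.} For a cell $i$, let $v_i$ be the product of the
factors of~\eqref{eq_W} that belong to it, with $\hat\rho_x$ in place of
$\rho_x$. Put $v_i=0$ if its pattern disagrees with an overlapping one,
or if a skeleton rule fails in the cell. A nonzero $v_i$ lies between
$1/2$ and $e^{CR^2}$. Let $\bar v_i$ be the integer nearest to $L^bv_i$.
Let $g_i\in\mathbb Z^2$ record the number of wall corners in the cell and
its contribution to $V\hat m_\xi$. Both $\bar v_i$ and $g_i$ depend only
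on the patterns of the $3\times3$ cells around $i$. Sums of the $g_i$
take polynomially many values.

Give each cell Boolean variables that encode an entry $y_i$ of its list
and an integer $t_i\ge0$. Under the conditions $t_i<\bar v_i$, a skeleton
with listed patterns is represented by exactly $\prod_i\bar v_i$
assignments. This number equals $W_\theta(\xi)(1+O(VL^{-b}))$ times a
known power of $L$.

\emph{The circuit.} Consider a rectangle $\mathcal R$ of cells, with
sides at most $L'$. Its \emph{frame} consists of the ring of cells just
inside its boundary and the ring just outside. So the frame is a union of
four double lines of cells. An assignment $f$ of listed patterns to the
frame is \emph{light} if overlapping patterns agree on the torus and each
double line has at most $8K_2$ non-flat cells. Consecutive flat cells
then share their label. A light $f$ is thus specified by a bounded number
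of positions, patterns and labels, and there are only polynomially many.

We define a gate $\Psi(\mathcal R,f,g)$ in the variables of the cells of
$\mathcal R$. For a single cell $i$, the frame fixes $\bar v_i$ and
$g_i$. The gate tests that $y_i$ agrees with $f$, that $t_i<\bar v_i$ and
that $g=g_i$. A bit-by-bit comparison does this with decomposable AND
gates. For a larger rectangle, put
\begin{equation}\label{eq_rec}
\Psi(\mathcal R,f,g)=\bigvee\,
\Psi(\mathcal R',f',g')\wedge\Psi(\mathcal R'',f'',g-g').
\end{equation}
The OR runs over all straight cuts of $\mathcal R$ into $\mathcal R'$ and
$\mathcal R''$, all light $f',f''$ that agree with $f$ and with each
other, and all $g'$. The output gate is the OR over all $L'\times L'$
rectangles, all light $f$, and all $g$ which express that
$N_\TT\le L^{3/2}$ and $|\hat m_\xi-S_0|\le L$. The circuit has
polynomial size, and each AND gate joins disjoint sets of variables.

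Suppose $\Psi(\mathcal R,f,g)$ is true. Then $y$ agrees with $f$ on the
inner ring. Moreover, with the outer ring read from $f$, all
$t_i<\bar v_i$ and $\sum_{i\in\mathcal R}g_i=g$. Both statements follow
by induction, because the outer ring of $\mathcal R'$ lies in the outer
ring of $\mathcal R$ and the inner ring of $\mathcal R''$. At the output,
the outer ring is the inner ring taken periodically.

Let $\mathcal K$ consist of the thin skeletons that can be dissected in
this way, down to single cells, with all frames light. The circuit then
accepts exactly the assignments which represent members of
$\mathcal K_\theta$. A skeleton may have many dissections, but (T4)
counts each assignment once. It gives both algorithms.

\emph{Sparse skeletons belong to $\mathcal K$.} By~\eqref{eq_cells} and
averaging, some double row and some double column of the torus have at
most $2K_2$ non-flat cells each. Cutting along them gives an
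$L'\times L'$ rectangle with a light frame. Next let $\mathcal R$ have a
light frame and longer side $j\ge2$. With its outer ring it contains at
most $K_2(j+2)$ non-flat cells. There are $j-1$ cuts that divide the
longer side, and each cell lies in the double lines of at most two of
them. So one of these double lines has at most
$2K_2(j+2)/(j-1)\le8K_2$ non-flat cells. Cut there. The other double
lines of the two pieces are parts of those of $\mathcal R$, so both new
frames are light. Repeating this completes the dissection.
\end{proof}

\subsection{Re-weighting}

\begin{proof}[Proof of Theorem~\ref{thm_alg}]
Let $\Theta$ be the set of multiples of $1/V$ in $[-\theta_0,\theta_0]$.
For $\xi\in\mathcal K$, let $J(\xi)\le V$ be the number of
$\theta\in\Theta$ with $|\hat m_\xi(\theta)-S_0|\le L$. This number is
computable in polynomial time. Since $m'_\xi\le CV$, every sparse matched
skeleton has $J(\xi)\ge1$. Put
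\[
Z_*=\sum_{\theta\in\Theta}e^{-\theta S_0}Z_\theta .
\]
If $Z_*=0$, return $\hat n(E)=0$. Otherwise one trial runs as follows.
\begin{enumerate}
\item Draw $\theta$ with probability $e^{-\theta S_0}Z_\theta/Z_*$, and
then $\xi\in\mathcal K_\theta$ with probability $W_\theta(\xi)/Z_\theta$.
\item Draw $X$ from $\PP_\theta(\,\cdot\,|\xi)$.
\item If $S(X)=S_0$, accept with probability $1/J(\xi)$. Otherwise
reject.
\end{enumerate}
The factor $1/J$ is the Karp--Luby correction for overlapping
sets~\cite{KaLu89}.

Suppose first that all steps are exact. Let $X$ have $S(X)=S_0$ and
skeleton $\xi\in\bigcup_\theta\mathcal K_\theta$. It is drawn and
accepted with probability
\[
\sum_{\theta:\,\xi\in\mathcal K_\theta}
\frac{e^{-\theta S_0}Z_\theta}{Z_*}\cdot\frac{W_\theta(\xi)}{Z_\theta}
\cdot\frac{\nu(X)e^{\theta S_0}}{W_\theta(\xi)}\cdot\frac1{J(\xi)}
=\frac{\nu(X)}{Z_*}.
\]
So the acceptance rate $p$ satisfies
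\begin{equation}\label{eq_est}
p\,Z_*\,e^{\beta_cE}=n(E)\;
\PP\Big(\xi\in\bigcup_{\theta\in\Theta}\mathcal K_\theta\,\Big|\,S=S_0\Big).
\end{equation}
The last factor never exceeds $1$. For $E\in\mathcal E_A$ it is at least
$1-L^{-b}$, by Lemma~\ref{lem_sparse}. In that case the law of the
accepted spins is within $L^{-b}$ of the uniform law at energy $E$. For
every $E$, Lemma~\ref{lem_llt} gives $p\ge c/(LV)=cL^{-3}$.

The actual steps have error $O(VL^{-b})$ per trial. This changes $p$ by a
relative amount $O(L^{5-b})=O(L^{-k-1})$, and it changes the accepted law
by the same order. Run $\lceil L^{2k+4}\rceil$ trials. By Chernoff's
bound, the observed acceptance rate has relative error at most $L^{-k}/2$,
except with probability $2e^{-cL}$. Return the resulting estimate of the
left side of~\eqref{eq_est}, together with the first accepted
configuration.
\end{proof}

\section{Single-Spin Updates}\label{sec_local}

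The obstruction to local dynamics is the condensation barrier of
Refs.~\cite{BiCh02,NeHa03}. We show that walls of total length of order
$\sqrt L$ are unlikely at \emph{every} energy in the window, so that no
weight $w(E)$ can enhance them.

\begin{proof}[Proof of Theorem~\ref{thm_slow}]
Take $L_0=6s$ and $k=1$. By Lemma~\ref{lem_valley}, after enlarging $A$,
all integers in $[E^1,E^2]$ lie in $\mathcal E_A$. Write $N=N_\TT$ and
$N_0=\epsilon\sqrt L$, with a small constant $\epsilon$.

There are $q+1$ skeletons without walls: one with all edges closed, and
$q$ with all edges open. By Lemma~\ref{lem_split} and the count of flows,
each has weight $W_0=\sum_\alpha q^{|\alpha|/2+\mathrm{cl}(\alpha)}$,
summed over edge sets on $\TT$ with small clusters. A wall has at least
$r$ corners, so Lemma~\ref{lem_peierls} gives $\PP(N>0)\le1/2$. Each
wall-free skeleton thus has probability at least $1/(2q+2)$. With
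Lemma~\ref{lem_llt}, this also shows that both peaks have height at least
$c/L$.

Let $\xi$ have $N\le2N_0$. A wall with $j\ge r$ corners comes within $2R$
of at most $Cj$ rows and columns. The rows and columns that stay farther
than $2R$ from all walls form a connected set, which misses at most
$CN_0^2$ sites. By~\eqref{eq_label}, $\xi$ agrees near this set with a
single wall-free skeleton $\xi_0$. Hence, for small $\epsilon$,
\begin{equation}\label{eq_drop}
|m_\xi(\theta)-m_{\xi_0}(\theta)|\le CN_0^2\le L .
\end{equation}
In particular, $\xi$ can be matched only to values $S_0$ within
$O(L^{3/2})$ of $Vh_{\rm dis}(0)$ or $Vh_{\rm ord}(0)$. Choose
$E^*\in[E^1+4,E^2-4]$ so that no such $\xi$ is matched at any energy in
$[E^*,E^*+4]$.

Call a configuration with energy in $[E^1,E^2]$ \emph{exceptional} in
each of the following three cases. We bound the probability of each case
given the energy.

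\emph{(i) $E\le E^1+4$ and $N\ge N_0$.} Lemma~\ref{lem_valley}(a) gives
$P(E)\ge cL^{-A-1}$. By Lemma~\ref{lem_peierls}, the conditional
probability is at most $CL^{A+1}e^{-c_2N_0}$.

\emph{(ii) $E^*\le E\le E^*+4$ and $N\le2N_0$.} The skeleton is thin and
unmatched. By~\eqref{eq_unm}, the conditional probability is at most
$e^{-L}$.

\emph{(iii) $N_0\le N\le2N_0$.} Unmatched skeletons again contribute at
most $e^{-L}$. If $\xi$ is matched at $\theta$, then by~\eqref{eq_drop}
Lemma~\ref{lem_llt} applies to $\xi_0$ at the same $\theta$.
With~\eqref{eq_rew} it gives
\[
\PP(S=S_0|\xi)\le CL\,e^{C\theta_0N_0^2}\,\PP(S=S_0|\xi_0)
\le CL\,e^{CB\epsilon N_0}\,(2q+2)\,P(E).
\]
Choose $\epsilon$ so that $CB\epsilon\le c_2/2$. By
Lemma~\ref{lem_peierls}, the matched skeletons have conditional
probability at most $CLe^{-c_2N_0/2}$.

Now attach bonds to the Markov chain. Draw one uniform number in $[0,1]$
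for each edge, independently of the chain, and keep it for all times.
Open an edge whenever it is satisfied and its number is below
$\sqrt q/(1+\sqrt q)$. At any time, given the energy, the configuration
has law $\PP(\,\cdot\,|S=-E)$, whatever the weights are. So it is
exceptional with probability at most $e^{-c\sqrt L}$.

One step changes $E$ by at most $4$, and it changes at most four edges. A
corner joins or leaves the walls only if it lies, before or after the
step, on a small loop at one of these edges. So $N$ changes by at most
$Cr^2<N_0$.

In a passage, consider the stretch from just after the last time with
$E\le E^1$ to the next time with $E\ge E^*$. Either it begins in
case~(i), or it ends in case~(ii), or $N$ rises from below $N_0$ to above
$2N_0$ and case~(iii) occurs on the way. Different passages have disjoint
stretches. The number of passages is therefore at most the number of
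exceptional times.
\end{proof}

\section{Outlook and Conclusions}\label{sec_out}

For the $2d$ Potts model, including the ten-state benchmark,
supercritical slowing down can be removed completely. The mixed-phase
configurations and their density of states are accessible in polynomial
time, without any knowledge of droplet shapes or of the energies at which
these shapes change. With single-spin updates, no fixed weights reach
polynomial cost, whichever recursion produced them. For this model, the
question of Ref.~\cite{BaGu10} thus has an affirmative answer at the
level of asymptotic scaling.

The results have clear limits. We have not computed the degree of the
polynomial, which is certainly far above the random walk value, and we
report no simulations. Energies outside the windows $\mathcal E_A$ are
not treated. The bound $\exp(c\sqrt L)$ is weaker than the $\exp(cL)$
expected from the droplet--strip barrier, and it does not cover cluster
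updates. Both the transfer matrices and the recursion use two dimensions
in an essential way. A practical sampler for the walls, and any
polynomial method in three dimensions, remain to be found.

\end{document}
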